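\documentclass[reprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand\eq[1]{\begin{align}#1\end{align}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand\E{\mathbb{E}}
\newcommand\C{\mathcal{C}}
\newcommand\delk{\Delta_1^{(k)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\mytitle{An optimal speed limit for entanglement teleportation and deep thermalisation in one dimension}

\begin{document}
\title{\mytitle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measuring the bulk of a quantum chain can entangle its two ends, and drive their conditional states to the Haar ensemble, long before a signal has passed between them. Simulations and tensor-network heuristics suggest that generic chains nevertheless need a time logarithmic in their length $L$. We prove such a speed limit and find its optimal constant. Suppose the couplings carry static disorder of relative width $\delta$, however small. Then for every driving, product initial state and product measurement, the teleported entanglement vanishes at large $L$ below the time $t_\ast=\ln L/(2\kappa\Omega)$. Here $\Omega$ is the interaction strength and $\kappa(\delta)$ is a difference of complete elliptic integrals. A solvable chain thermalises deeply just above $t_\ast$, so the constant cannot be improved. Logarithmic lower bounds also hold for clean chains read out in random bases, and for random brickwork circuits with or without conservation laws. Non-local deep thermalisation, as found in the self-dual kicked Ising chain, is therefore unstable to arbitrarily weak disorder.
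\end{abstract}

\maketitle

\paragraph*{Introduction:}
Local unitary dynamics needs a time proportional to $L$ to entangle two points a distance $L$ apart~\cite{lr,bhv}. With measurements, entanglement swapping~\cite{swap} does the same in constant time, and Lieb-Robinson bounds that allow for measurements permit this once the number of measured sites is extensive~\cite{friedman}. The same freedom appears in \emph{deep thermalisation}, in which the states left on a subsystem by measuring its complement approach the Haar ensemble~\cite{cotler,choi}. In special models this happens non-locally~\cite{hochoi,shrotriya}.

Mandal, Sherry and Roy~\cite{msr} proposed a clean test of locality, which we adopt. A chain of $L$ finite-dimensional sites starts in a pure product state, except that its first and last sites may be entangled with reference qubits $R_1$ and $R_2$. The chain alone evolves for a time $t$, giving a state $\ket\psi$, and each site is then measured in an orthonormal basis. The outcome $z$ leaves $R_1R_2$ in the unnormalised state $\Phi_z=\braket{z|\psi}$. The moments of this \emph{projected ensemble}, and their distance from the Haar moments, are
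\eq{
\rho^{(k)}=\sum_z\frac{(\Phi_z\Phi_z^\dagger)^{\otimes k}}{\norm{\Phi_z}^{2k-2}}\,,\quad
\delk=\tfrac12\norm{\rho^{(k)}-\rho^{(k)}_{\rm Haar}}_1\,.
}
Viewing $\Phi_z$ as a $2\times2$ matrix, we quantify the teleported entanglement by the Born-averaged concurrence~\cite{wootters},
\eq{
\C=2\sum_z|\det\Phi_z|\in[0,1]\,.
}

Reference~\cite{msr} showed that teleportation is necessary for deep thermalisation. From simulations of a brickwork circuit and an annealed random tensor network, it argued that both take a time $\sim\ln L$ in generic chains, in agreement with a replica analysis~\cite{bao}. The rigorous results known to us are narrower or concern other quantities. Napp \emph{et al.}~\cite{napp} proved that post-measurement entanglement decays exponentially in Haar-random circuits of depth two, and expected this at every constant depth. Cao and Lin~\cite{caolin} bounded the entangling range of adaptive circuits whose measurement records are noisy, by comparison with circuits cut in two. Their argument needs the noise, whereas here the record is exact and the conditional states are pure. Haar brickwork circuits become unitary designs at logarithmic depth~\cite{li}, but a circuit need not be a design to thermalise deeply. This leaves open whether the logarithm is a law, how much genericity it requires, and what its coefficient is.

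We answer these questions for the chains
\eq{
H(s)=\sum_{x=1}^{L-1}J_x\,h_x(s)+\sum_{x=1}^{L}v_x(s)\,,\quad 0\le s\le t\,.
\label{eq:H}
}
The term $h_x(s)$ acts on sites $x$ and $x+1$, and its extreme eigenvalues differ by at most $\Omega$. The on-site terms $v_x(s)$ are unrestricted, so instantaneous kicks are included as limits. The static couplings $J_x$ are independent and uniform on $[1-\delta,1+\delta]$, with $0<\delta<1$. Our main result is that the earliest time at which such a chain can teleport or thermalise deeply is, to leading order at large $L$,
\eq{
t_\ast=\frac{\ln L}{2\kappa\,\Omega}\,,\quad
\kappa=\int_\delta^1\!\sqrt{\frac{1-x^2}{x^2-\delta^2}}\,dx={\sf K}-{\sf E}\,.
\label{eq:tstar}
}
Here ${\sf K}$ and ${\sf E}$ are the complete elliptic integrals of modulus $\sqrt{1-\delta^2}$, so $\kappa=\ln(4/\delta)-1+o(1)$ for weak disorder. Below $(1-\varepsilon)t_\ast$ every chain fails, and above $(1+\varepsilon)t_\ast$ an explicit one succeeds.

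We begin with a general inequality, which bounds $\C$ by the information that leaks from short segments of the chain. We then construct a minimal model that attains $t_\ast$. Next we prove that no chain is faster, and finally we treat random circuits, including the one simulated in Ref.~\cite{msr}. Longer derivations are in the Supplementary Material (SM).

Throughout, the initial state, the terms $h_x$ and $v_x$, and the measurement bases are chosen without knowledge of the $J_x$. The projected ensemble is formed separately for each realisation, and $\E$ denotes the average over realisations.

\paragraph*{Bound on teleported entanglement:}
A small $\C$ forbids deep thermalisation. Let $\Pi$ project onto the states of $k$ replicas that are symmetric in $R_1$ and in $R_2$ separately. Its weight in $\rho^{(k)}_{\rm Haar}$ is $(k+1)^2/\binom{k+3}{3}$. A state with Schmidt weights $\lambda_1\ge\lambda_2$ and concurrence $c=2\sqrt{\lambda_1\lambda_2}$ gives it a weight of at least $\lambda_1^k\ge1-kc/2$. Hence
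\eq{
\delk\ge\frac{k(k-1)}{(k+2)(k+3)}-\frac k2\,\C\,,
\label{eq:delk}
}
a trace-norm version of the purity inequality of Ref.~\cite{msr}.

To bound $\C$, divide the chain into consecutive cells $X_1,\dots,X_m$ and a possibly empty remainder $X_{m+1}$. Each $X_j$ with $j\le m$ has halves $a_j$ and $b_j$ of $\ell$ sites. Consider \emph{two-layer states}, drawn here for $m=2$:
\eq{
\ket\psi=\vcenter{\hbox{\begin{tikzpicture}[scale=0.75]
\foreach \x in {0,...,6}{\draw[thick] (\x,0.3)--(\x,1.9);}
\filldraw[fill=gray!40,thick,rounded corners] (-0.2,0) rectangle (1.2,0.6);
\filldraw[fill=gray!40,thick,rounded corners] (1.8,0) rectangle (3.2,0.6);
\filldraw[fill=gray!40,thick,rounded corners] (3.8,0) rectangle (6.2,0.6);
\filldraw[fill=blue!25,thick,rounded corners] (0.8,1) rectangle (2.2,1.6);
\filldraw[fill=blue!25,thick,rounded corners] (2.8,1) rectangle (4.2,1.6);
\node at (0.5,0.3) {$\phi_0$};\node at (2.5,0.3) {$\phi_1$};\node at (5,0.3) {$\phi_2$};
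\node at (1.5,1.3) {$V_1$};\node at (3.5,1.3) {$V_2$};
\foreach \x/\n in {0/R_1,1/a_1,2/b_1,3/a_2,4/b_2,5/X_3,6/R_2}{\node at (\x,2.2) {$\n$};}
\end{tikzpicture}}}\,.
\label{eq:two}
}
The $\phi_j$ are fixed pure states. The unitary $V_j$ and the measurement bases in $X_j$ depend on a random variable $\omega_j$, and the $\omega_j$ are independent.

We probe one cell with a state $\ket\Psi$ in which a test qubit $T$ is maximally entangled with a two-dimensional subspace of $a$, while $b$ shares an arbitrary pure state with an outside system. After $V$ acts, the outcome $y$ of measuring the cell leaves $T$ in the unnormalised state $\varrho_y=p_y(1+\vec n_y\cdot\vec\sigma)/2$. The \emph{leak}
\eq{
\Lambda=\sum_yp_y|\vec n_y|
}
is the mean polarisation of $T$. We call the cell $\eta$-leaky if $\E\Lambda^2\ge\eta$ for every probe.

\begin{lemma}\label{lem:chain}
If $X_j$ is $\eta_j$-leaky for $j=1,\dots,m$, then
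\eq{
\E\,\C\le\prod_{j=1}^m\sqrt{1-\eta_j}\,.
}
This remains true, with the affected $\eta_j$ set to zero, if groups of consecutive cells (possibly including $X_{m+1}$) are merged and each group undergoes any unitary that depends only on its own $\omega_j$.
\end{lemma}

\begin{proof}
Measure the cells from left to right. Let $\varrho$ be the unnormalised state of $R_1$ given the outcomes so far, and track the sum of $2\sqrt{\det\varrho}$ over those outcomes. This sum starts at a value of at most $1$ and ends at $\C$. It never increases, because $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices. That accounts for merged groups, for $X_{m+1}$, and for branches with $\det\varrho=0$.

In any other branch, just before an unmerged cell $X_j$ is reached, $R_1a_j$ is in a pure state. It equals a maximally entangled state multiplied by a matrix $F$ on $R_1$, with $|\det F|=2\sqrt{\det\varrho}$. That maximally entangled state and $\phi_j$ form a probe which does not depend on $\omega_j$. The outcome $y$ then gives $F\varrho_yF^\dagger$, so the contribution of the branch is multiplied by
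\eq{
\sum_yp_y\sqrt{1-|\vec n_y|^2}\le\sqrt{1-\Lambda^2}\,.
}
By concavity, the average of this factor over $\omega_j$ is at most $\sqrt{1-\eta_j}$.
\end{proof}

Such use of the determinant is familiar from localisable entanglement~\cite{vmc} and from the purification of quantum trajectories~\cite{mk,bfpp}, and purification was related to deep thermalisation in Ref.~\cite{ih}. The difficulty is to bound $\eta$ for cells whose size grows with time.

We do so with a witness. If $V$ were the identity, the outcome on $a$ alone would leave $T$ in a pure state. Call its Bloch vector $\hat e_y$, chosen arbitrarily for outcomes that cannot occur, and define
\eq{
g=\bra\Psi V^\dagger OV\ket\Psi\,,\quad O=\sum_y(\hat e_y\cdot\vec\sigma)_T\otimes\ket y\!\bra y\,.
\label{eq:g}
}
Then $\norm O=1$ and $|g|\le\Lambda$. Moreover $g=1$ if $V=\mathbb I$, or if $V$ is replaced by any channel on $b$ alone. The actual cell may never be close to such a \emph{cut} cell. However, $g$ depends smoothly on the dynamics, and we will extrapolate it to the cut.

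\paragraph*{Minimal model:}
Let each site hold a left and a right qubit. The two outermost qubits form Bell pairs with $R_1$ and $R_2$, and all others start in $\ket0$. We set $v_x=0$ and let $h_x(s)=\Omega\,\Pi(s)$ couple the right qubit of site $x$ to the left qubit of site $x+1$. The pulse $\Pi(s)$ is at each instant zero or a rank-one projector in the span of $\ket{00}$ and $\ket{11}$.

Different bonds act on different qubits, so each ends in a state $A\ket{00}+B\ket{11}$, with polarisation $P(J)=|A|^2-|B|^2$. If every site is measured in the Bell basis, each of the $4^L$ matrices $\Phi_z$ is a product of Pauli matrices and matrices ${\rm diag}(A,B)$, with a prefactor $2^{-L/2-1}$. Therefore
\eq{
\C=\prod_{x=1}^{L-1}\sqrt{1-P(J_x)^2}\,.
\label{eq:Cmin}
}
A constant projector onto $(\ket{00}+\ket{11})/\sqrt2$ gives $P=\cos(J\Omega t)$. Without disorder this teleports perfectly at $\Omega t=\pi/2$, so some randomness is indispensable for a speed limit. With disorder we need $P$ to be small on a whole interval of couplings, although necessarily $P(0)=1$.

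\begin{theorem}\label{thm:min}
For every $\kappa'<\kappa$ and all sufficiently large $\Omega t$, there is a pulse with $|P(J)|\le e^{-\kappa'\Omega t}$ whenever $|J-1|\le\delta$. For every $L$ and every realisation of the disorder, it gives
\eq{
\C\ge1-Le^{-2\kappa'\Omega t}\,.
}
For each $k$, adding a finite ancilla to the first site and changing the basis on that site gives
\eq{
\delk\le k\sqrt L\,e^{-\kappa'\Omega t}\,.
}
\end{theorem}

The pulse is constructed in Sec.~\ref{sm:pulse}, using the factorisation behind composite pulses and quantum signal processing~\cite{lyc,haah}. Both errors vanish as $L\to\infty$ if $t\ge(1+\varepsilon)t_\ast$ and $\kappa'$ is close enough to $\kappa$.

\paragraph*{Locally interacting chains:}
We now show that no chain does better. We also treat clean chains whose only randomness is in the readout. Call a readout \emph{$\Gamma$-complete}, with $\Gamma\ge2$, if the bases on different sites are drawn independently, and every one-site operator $Z$ can be recovered as
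\eq{
Z=\E\sum_y\bra yZ\ket y\,Q_y\,,\qquad\norm{Q_y}_1\le\Gamma\,.
\label{eq:frame}
}
The $Q_y$ may depend on the basis drawn. Haar-random and random Pauli bases on qubits have $Q_y=3\ket y\!\bra y-\mathbb I$~\cite{hkp}, so $\Gamma=3$. Any distribution of bases whose projectors span the one-site operators has a finite $\Gamma$. This includes an arbitrarily weak isotropic jitter of a fixed measurement axis.

\begin{theorem}\label{thm:main}
(a) For the disordered chain~\eqref{eq:H}, with any product initial state and any product measurement,
\eq{
\E\,\C\le2e^{-L/\xi},\quad\xi=C(1+\kappa)(1+\Omega t)^3e^{2\kappa\Omega t},
\label{eq:main}
}
where $C$ is an absolute constant.

(b) If instead all $J_x=1$ and the readout is $\Gamma$-complete, then $\E\,\C\le2e^{-L/\xi}$ with $\xi=e^{C_\Gamma(1+\Omega t)}$, where $C_\Gamma$ depends only on $\Gamma$.
\end{theorem}

\begin{proof}
Put $\tau=\Omega t$, and shift each $h_x$ by a scalar so that $\norm{h_x}\le\Omega/2$. Take $m=\lfloor L/2\ell\rfloor$ cells and call the middle bond of each its \emph{cut}. We condition on all the other couplings.

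Removing the cuts from $H$ produces the lower layer of Eq.~\eqref{eq:two}. As in Refs.~\cite{osborne,hhkl}, the cuts are restored, up to small tails, by cell unitaries
\eq{
V(J)=\mathcal T\exp\Big[-iJ\int_0^t\hat h(s)\,ds\Big]\,.
\label{eq:V}
}
Here $J$ is the coupling on the cut. The operator $\hat h(s)$ is independent of $J$ and has norm at most $\Omega/2$. In Sec.~\ref{sm:tails} we sum the tails to all orders and prove the following statement. If the cells~\eqref{eq:V} are $\eta$-leaky with $\eta\le1/2$, and
\eq{
\frac{(4\tau)^{\ell+1}}{(\ell+1)!}\le\frac\eta6\,,
\label{eq:cond}
}
then the exact evolution obeys
\eq{
\E\,\C\le e^{-m\eta/4}\le2e^{-\eta L/8\ell}\,.
\label{eq:resum}
}

(a) The witness~\eqref{eq:g} continues to the entire function $g(J)=\bra\Psi V(\bar J)^\dagger OV(J)\ket\Psi$. Since $\norm{V(J)}\le e^{\tau|\im J|/2}$ and $V(0)=\mathbb I$,
\eq{
|g(J)|\le e^{\tau|\im J|}\,,\qquad g(0)=1\,.
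\label{eq:type}
}
A function with these two properties cannot be too small on $[1-\delta,1+\delta]$. In Sec.~\ref{sm:cont} we prove that
\eq{
\E|g(J)|^2\ge\eta:=10^{-3}(1+\tau)^{-2}e^{-2\kappa\tau}\,.
\label{eq:eta}
}
As $|g|\le\Lambda$, every cell is $\eta$-leaky, whatever its size. Choose $\ell=\lceil30\tau+\ln(6/\eta)\rceil$. The left side of Eq.~\eqref{eq:cond} is at most $[4e\tau/(\ell+1)]^{\ell+1}\le e^{-\ell}$, so the condition holds. Since $\ell\le32(1+\kappa)(1+\tau)$, Eq.~\eqref{eq:resum} gives Eq.~\eqref{eq:main}.

(b) Let $Z$ be the partial trace of $\sigma^z_TV\ket\Psi\!\bra\Psi V^\dagger$ onto the cell. It has trace norm $1$ for any unitary $V$, and $\bra yZ\ket y=p_yn_y^z$. Applying Eq.~\eqref{eq:frame} on all $2\ell$ sites gives $1\le\Gamma^{2\ell}\,\E\Lambda$. Hence the cell is $\eta$-leaky with
\eq{
\eta=\Gamma^{-4\ell}\,.
\label{eq:etaIC}
}
For $\ell=1+\lfloor66\Gamma^4\tau\rfloor$ the left side of Eq.~\eqref{eq:cond} is at most $(6\Gamma^4)^{-\ell-1}$. So Eq.~\eqref{eq:resum} applies, with $\xi=8\ell\,\Gamma^{4\ell}$.
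\end{proof}

For $t\le(1-\varepsilon)t_\ast$, part (a) gives $\E\,\C\le2\exp(-L^{\varepsilon-o(1)})$. By Markov's inequality and Eq.~\eqref{eq:delk}, with probability tending to one no moment with $k\ge2$ is then close to its Haar value. Together with Theorem~\ref{thm:min}, this establishes Eq.~\eqref{eq:tstar}.

The mechanism differs from the weak links that slow down operator growth in disordered chains~\cite{baldwin}, because every coupling here stays close to $1$. The bound also contains no local Hilbert-space dimension. Large local dimension therefore cannot restore non-locality while the interaction strength stays bounded. Nor can dual unitarity: the self-dual kicked Ising chain is of the form~\eqref{eq:H}, so any disorder $\delta>0$ in its Ising couplings imposes Eq.~\eqref{eq:main}.

\paragraph*{Locally interacting circuits:}
Consider a brickwork circuit of $t\ge1$ time steps, each of two layers, on sites of dimension $q$. Its gates $u$ are independent. We say that a random gate has \emph{cutting cost} at most $\gamma$ if some real weight $w$, depending on the random data of that gate, satisfies
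\eq{
\E\big[w\;u(\cdot)u^\dagger\big]={\rm id}\otimes\mathcal N\,,\qquad\E w^2\le\gamma\,,
\label{eq:cost}
}
for some channel $\mathcal N$ on the right site. Signed decompositions of this kind are used in circuit cutting~\cite{peng,mitarai}. We use them in reverse, to express a cut in terms of entangling gates.

\begin{theorem}\label{thm:circ}
If every gate has cutting cost at most $\gamma$, then for any product initial state and product measurement chosen independently of the gates,
\eq{
\E\,\C\le\exp\Big(-\tfrac12\gamma^{-t}\lfloor L/4t\rfloor\Big)\,.
\label{eq:circ}
}
The same holds with $\gamma=\Gamma^8$ for arbitrary fixed gates and a $\Gamma$-complete readout.
\end{theorem}

\begin{proof}
Take $\ell=2t$ and condition on all gates that are not on a cut. Move each gate on a cut to the end of the circuit, by conjugating it with the later gates that are not on a cut. It spreads by at most one site per layer and so stays inside its cell. The state is thus exactly of the form~\eqref{eq:two}, with $V=\tilde u_t\cdots\tilde u_1$. Each $\tilde u_n$ is a cut gate conjugated by a product of unitaries on $a$ and on $b$.

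By Eq.~\eqref{eq:cost}, averaging with the weight $w_n$ turns $\tilde u_n$ into a channel on $b$ alone. Hence $\E[w_1\cdots w_t\,g]=1$, and the Cauchy-Schwarz inequality gives $\E g^2\ge\gamma^{-t}$. Lemma~\ref{lem:chain} yields Eq.~\eqref{eq:circ}. For the last claim, use Eq.~\eqref{eq:etaIC} instead.
\end{proof}

Section~\ref{sm:circ} evaluates the cost in two cases. The circuit simulated in Ref.~\cite{msr} has $\gamma\le11$. It therefore neither teleports nor thermalises deeply for $t\le(1-\varepsilon)\ln L/\ln11$, which proves the lower bound inferred there.

Gates that are Haar-random in \emph{any} compact subgroup of ${\rm U}(q^2)$ have $\gamma\le q^8$. This covers ${\rm U}(1)$- and ${\rm SU}(2)$-symmetric, matchgate and Clifford circuits, measured in any fixed basis. We also show there that when an interval of $L$ sites is measured inside a longer chain, the mean entanglement entropy between the two unmeasured sides is at most $q^{2t}$ times the right side of Eq.~\eqref{eq:circ}. This proves the statement expected by Napp \emph{et al.}~\cite{napp} at every depth.

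\paragraph*{Summary and Outlook:}
Arbitrarily weak randomness, whether in the couplings or in the readout, forces teleportation and deep thermalisation across a chain to take at least a logarithmic time. Neither chaos nor the absence of conservation laws is needed. For static disorder we found the optimal time, Eq.~\eqref{eq:tstar}. It is set by how well a bounded, band-limited function can equal $1$ at zero coupling and yet be small on the range of couplings that occur.

Optimality refers to the class~\eqref{eq:H}, and the protocol that attains it is time dependent. For a given model we prove only the lower bound, and we do not claim that $\ln11$ is the true rate for the circuit of Ref.~\cite{msr}. Conserved charges may delay teleportation further. Two natural questions remain. One is whether a clean chain measured in a fixed basis can teleport throughout an open interval of times. The other is how the bound changes with the width of a strip, given that shallow random circuits in two dimensions can sustain long-range measurement-induced entanglement~\cite{mhm}.

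\clearpage
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\onecolumngrid
\begin{center}
{\bf\large Supplementary Material: \mytitle}
\end{center}

\section{Minimal model with an optimal pulse}\label{sm:pulse}

Here we prove Theorem~\ref{thm:min}. We identify a family of realisable polarisations, construct one with the rate $\kappa$, and then evaluate the projected ensemble.

\emph{Realisable polarisations.}
Let $P$ be a real trigonometric polynomial of degree at most $N$ in the angle $\vartheta J$, where $\vartheta>0$. Suppose that $|P|\le1$ and $P(0)=1$. We claim that a pulse of duration $N\vartheta/\Omega$ realises $P$. The argument is the standard one~\cite{lyc,haah}.

Put $\zeta=e^{-i\vartheta J}$. By the Fej\'er-Riesz theorem there are polynomials $A(\zeta)$ and $B(\zeta)$ of degree at most $N$ with $|A|^2=(1+P)/2$ and $|B|^2=(1-P)/2$ on $|\zeta|=1$. Then $B(1)=0$, and we may take $A(1)=1$. The vector
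\eq{
\chi(\zeta)=A\ket{00}+B\ket{11}=\sum_{n=0}^N\chi_n\zeta^n
}
has unit norm on the circle, so $\braket{\chi_0|\chi_N}=0$ if $N\ge1$. Let $\Pi_N$ project onto $\chi_N$, with $\Pi_N=0$ if $\chi_N=0$. Then $(1-\Pi_N+\zeta^{-1}\Pi_N)\chi$ is a polynomial of degree at most $N-1$. It still has unit norm on the circle and the same value at $\zeta=1$. By induction,
\eq{
\chi(\zeta)=e^{-i\vartheta J\Pi_N}\cdots e^{-i\vartheta J\Pi_1}\ket{00}\,.
}
Applying each $\Omega\Pi_n$ for a time $\vartheta/\Omega$ proves the claim. Any remaining time is spent with $\Pi=0$.

\emph{A polarisation with rate $\kappa$.}
We place the zeros of a polynomial according to a suitable measure, as is usual in potential theory~\cite{saff}. Fix $0<\beta<\pi/2$ and let $\alpha=\delta\beta$. Consider
\eq{
G(u)=\sqrt{\frac{u-\cos\beta}{(u-\cos\alpha)(u^2-1)}}\,,\qquad G(u)\sim\frac1u\ \text{ at infinity},
}
which is analytic off $\Sigma=[-1,\cos\beta]\cup[\cos\alpha,1]$. Its boundary value from above is $-i|G|$ on both intervals, and $G=-|G|$ in the gap between them. Thus $G(u)=\int d\nu(v)/(u-v)$ for the probability measure $d\nu=|G|\,dv/\pi$ on $\Sigma$.

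The potential $\int\ln|u-v|\,d\nu(v)$ is continuous, and on the real axis its derivative is ${\rm Re}\,G$. Set $u=\cos\theta$, subtract the constant value $U_0$ taken on $[-1,\cos\beta]$, and call the result $U(\theta)$. Then
\eq{
U=0\ \ (\beta\le|\theta|\le\pi),\qquad
U'=\sqrt{\frac{\cos\theta-\cos\beta}{\cos\alpha-\cos\theta}}\ \ (\alpha<\theta<\beta),\qquad
U=-\beta\kappa_\beta\ \ (|\theta|\le\alpha),
}
where
\eq{
\kappa_\beta=\int_\delta^1\sqrt{\frac{\cos\beta x-\cos\beta}{\cos\beta\delta-\cos\beta x}}\,dx\ \longrightarrow\ \kappa\qquad(\beta\to0)\,.
}

Let $v_1,\dots,v_n\in\Sigma$ be the $n$-quantiles of $\nu$, and put $p_n(\theta)=e^{-nU_0}\prod_i(\cos\theta-v_i)$. Weak convergence of the empirical measures gives $n^{-1}\ln|p_n(\theta)|\to U(\theta)$ for $\alpha<\theta<\beta$. It also gives
\eq{
n^{-1}\ln|p_n(\theta)|\le U(\theta)+o(1)\quad\text{uniformly in }\theta\,.
}
To see this, bound $\ln|u-v|$ above by the Lipschitz kernel $\ln\max(|u-v|,d)$, for which the convergence is uniform in $u$. Then let $d\downarrow0$, using Dini's theorem.

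We must also control where the global maximum lies. Let $\lambda(\theta)=\ln\cos^2(\theta/2)$, and choose $\epsilon>0$ so small that $\beta\kappa_\beta+\epsilon\lambda(\beta)>0$. Define the even trigonometric polynomial
\eq{
f_n(\theta)=p_n(\theta)\cos^{2\lceil\epsilon n\rceil}(\theta/2)\,,
}
of degree $N=n+\lceil\epsilon n\rceil$. Since $U'(\theta)\to0$ as $\theta\uparrow\beta$ while $\lambda'(\beta)<0$, some $\theta_0\in(\alpha,\beta)$ satisfies $U(\theta_0)+\epsilon\lambda(\theta_0)>\epsilon\lambda(\beta)$. On the other hand,
\eq{
n^{-1}\ln|f_n|\le\epsilon\lambda(\beta)+o(1)\ \ (\beta\le|\theta|\le\pi),\qquad
n^{-1}\ln|f_n|\le-\beta\kappa_\beta+o(1)\ \ (|\theta|\le\alpha)\,.
}
For large $n$, therefore, $|f_n|$ attains its maximum at some $\vartheta\in(\alpha,\beta)$, and $|f_n(\vartheta)|\ge e^{n\epsilon\lambda(\beta)}$. We take
\eq{
P(J)=f_n\big(\vartheta(1-J)\big)\big/f_n(\vartheta)\,.
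}
This has $|P|\le1$ and $P(0)=1$, so it is realised in a time of at most $N\beta/\Omega$. If $|J-1|\le\delta$, then $|\vartheta(1-J)|\le\alpha$. Choosing the largest $n$ with $N\beta\le\Omega t$, we obtain
\eq{
\max_{|J-1|\le\delta}\ln|P(J)|\le-\Omega t\left[\frac{\kappa_\beta+\epsilon\lambda(\beta)/\beta}{1+\epsilon}-o(1)\right]\qquad(t\to\infty)\,.
}
Taking first $\beta$ and then $\epsilon$ small makes the bracket exceed $\kappa'$. The bound on $\C$ now follows from Eq.~\eqref{eq:Cmin}.

\emph{The projected ensemble.}
By Carath\'eodory's theorem there is a finite weighted $k$-design $\{\pi_i,\varphi_i\}$ on $\mathbb C^4$. The operators $4\pi_i\ket{\varphi_i}\!\bra{\varphi_i}$ sum to the identity. By Naimark's theorem, they are realised by measuring the two qubits of site $1$ and a finite ancilla in an orthonormal basis. All other sites are measured in the Bell basis as before.

Let $\ket{\psi'}$ be obtained from $\ket\psi$ by replacing $|A|$ and $|B|$ with $1/\sqrt2$ on each bond, keeping their phases. In $\ket{\psi'}$, every outcome on sites $2,\dots,L$ leaves $R_1R_2$ maximally entangled with the two qubits of site $1$. Measuring site $1$ then prepares a unitarily rotated copy of the conjugate design. Hence $\rho^{(k)}(\psi')=\rho^{(k)}_{\rm Haar}$.

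The overlap on one bond is $(|A|+|B|)/\sqrt2=[(1+\sqrt{1-P^2})/2]^{1/2}\ge1-P^2/2$. Therefore
\eq{
\norm{\psi-\psi'}^2\le\sum_xP(J_x)^2\le Le^{-2\kappa'\Omega t}\,.
}
Finally, $\rho^{(k)}$ is a partial trace of the unit vector $\sum_z\ket z\otimes\Phi_z^{\otimes k}/\norm{\Phi_z}^{k-1}$. For unit vectors $e,e'$ and $r,r'\ge0$,
\eq{
\norm{re^{\otimes k}-r'e'^{\otimes k}}^2=(r-r')^2+rr'\norm{e^{\otimes k}-e'^{\otimes k}}^2\le k^2\norm{re-r'e'}^2\,.
}
Summing over $z$ gives $\delk\le k\norm{\psi-\psi'}$, which completes the proof.

\section{Continuation to a cut bond}\label{sm:cont}

Here we derive Eq.~\eqref{eq:eta} from Eq.~\eqref{eq:type}. If $\tau=0$ then $g$ is constant, so assume $\tau>0$. We regard $g$ as a function of $x=J-1$, so that $g(-1)=1$. Let $I=[-\delta,\delta]$ and $M=\max_I|g|>0$.

For $c\ge1$ define, in the upper half-plane,
\eq{
W_c(x)=\im\int_c^x\sqrt{\frac{\zeta^2-c^2}{\zeta^2-\delta^2}}\,d\zeta\,,\qquad
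\kappa(c)=\int_\delta^c\sqrt{\frac{c^2-\zeta^2}{\zeta^2-\delta^2}}\,d\zeta\,,
}
with the branch of the first integrand that tends to $1$ at infinity. Extend $W_c$ by $W_c(\bar x)=W_c(x)$. The integrand is real on $I$ and on the two real rays $|x|\ge c$. It is imaginary on the two gaps between them, with opposite signs. Consequently:
\begin{itemize}
\item $W_c$ is continuous. It equals $0$ on the rays and $-\kappa(c)$ on $I$, and it is strictly negative in the gaps.
\item Its normal derivative vanishes on the gaps, so it is harmonic off $I$ and the rays.
\item $W_c(x)-|\im x|$ is bounded, because the integrand is $1+O(\zeta^{-2})$.
\end{itemize}
The function $\ln|g|-\tau W_c$ is thus subharmonic and bounded above on the complement of $I$ and the rays. The extended maximum principle~\cite{ransford} bounds such a function by its values at the finite boundary points, provided the boundary is non-polar, as it is here. Hence
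\eq{
\ln|g(x)|\le\tau W_c(x)+\max\{0,\ \ln M+\tau\kappa(c)\}\,.
\label{eq:maxp}
}

Take $c>1$ and $x=-1$. The left side vanishes and $W_c(-1)<0$, which forces $\ln M+\tau\kappa(c)>0$. Letting $c\downarrow1$ gives
\eq{
M\ge e^{-\kappa\tau}\,.
}

It remains to pass from the maximum to the average. With $c=1$, Eq.~\eqref{eq:maxp} now reads $|g|\le Me^{\tau(W_1+\kappa)}$. At a distance $d\le1$ from $I$ we have $|\zeta^2-1|\le5$ and $|\zeta^2-\delta^2|\ge\delta d$. Integrating from the nearest point of $I$ gives $W_1+\kappa\le\sqrt{20d/\delta}$. So $|g|\le eM$ within the distance $d_0=\delta/[20(1+\tau)^2]$ of $I$.

Cauchy's estimate then gives $|g'|\le eM/d_0$ on $I$. Hence $|g|\ge M/2$ on a subinterval of $I$ of length $d_0/2e$, which has probability $d_0/(4e\delta)$. Therefore
\eq{
\E|g|^2\ge\frac{M^2}{320\,e\,(1+\tau)^2}\ge10^{-3}(1+\tau)^{-2}e^{-2\kappa\tau}\,.
}

\section{Details of the reduction to two layers}\label{sm:tails}

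Here we prove Eq.~\eqref{eq:resum}, for $\tau>0$. Write $J_j$ and $h_j$ for the coupling and the interaction on the cut of $X_j$. Let $H_0$ be $H$ without the cuts, and let $U_0(t,s)$ be its propagator. For the initial state $\ket{\psi_0}$, the state $U_0(t,0)\ket{\psi_0}$ is a product $\phi_0\otimes\cdots\otimes\phi_m$ as in Eq.~\eqref{eq:two}. In the interaction picture,
\eq{
\ket\psi=\mathcal T\exp\Big[-i\int_0^t\sum_jJ_j\tilde h_j(s)\,ds\Big]U_0(t,0)\ket{\psi_0}\,,\qquad
\tilde h_j(s)=U_0(t,s)h_j(s)U_0(t,s)^\dagger\,.
}
Since $H_0$ does not couple across any cut, $\tilde h_j$ is supported in $X_{j-1}\cup X_j\cup X_{j+1}$, with $X_0$ empty. Define $\hat h_j(s)$ in the same way, keeping only the terms of $H_0$ inside $X_j$. This is the operator in Eq.~\eqref{eq:V}. Neither $\tilde h_j$ nor $\hat h_j$ depends on the coupling of any cut.

\emph{Size of the tails.}
Fix $s$. Let $O_n(t')$ be $h_j(s)$ conjugated by the evolution from $s$ to $t'$ under the terms of $H_0$ within $n$ sites of the cut. Put $O_0=0$. Let $B_n$ be the sum of the at most two bond terms that leave this region. Then $\norm{B_n}\le2\Omega$, and $B_n$ commutes with $O_{n-1}$. If $O'$ is evolved in any larger region, Duhamel's formula gives
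\eq{
\norm{O'(t')-O_n(t')}\le\int_s^{t'}\norm{[B_n,O_n]}\le4\Omega\int_s^{t'}\norm{O_n-O_{n-1}}\,.
}
Iterating from $\norm{O_1-O_0}\le\Omega/2$ yields $\norm{\tilde h_j(s)-\hat h_j(s)}\le\frac\Omega2\,[4\Omega(t-s)]^\ell/\ell!$. As $J_j\le2$,
\eq{
\int_0^tJ_j\norm{\tilde h_j-\hat h_j}\,ds\le\frac\epsilon2\,,\qquad\epsilon:=\frac{(4\tau)^{\ell+1}}{2\,(\ell+1)!}\,.
\label{eq:tail}
}

\emph{Summing the tails.}
Simply dropping the tails would cost an additive error of order $m\epsilon$, which would spoil the exponential decay. Instead, let $\psi(\mu)$ be the state obtained by replacing each $\tilde h_j$ with $\hat h_j+\mu_j(\tilde h_j-\hat h_j)$. The evolution is unitary for real $\mu$, and $\psi=\psi(1,\dots,1)$. By Eq.~\eqref{eq:tail}, $\psi(\mu)\otimes\psi(\mu)$ is entire in each $\mu_j$, with norm at most $e^{\epsilon|\im\mu_j|}$ when the other variables are real.

An entire function $f$ of exponential type at most $\epsilon$ that is bounded on the real axis obeys the interpolation formula~\cite{boas}
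\eq{
f'(x)=\frac{4\epsilon}{\pi^2}\sum_{n\in\mathbb Z}\frac{(-1)^n}{(2n+1)^2}\,f\Big(x+\frac{(2n+1)\pi}{2\epsilon}\Big)\,.
}
The moduli of the coefficients sum to $\epsilon$. Integrating over $0\le x\le1$ gives $f(1)=f(0)+\int f\,d\nu$. Here $\nu$ is a signed measure on $\mathbb R$ that depends only on $\epsilon$ and has total variation at most $\epsilon$. We apply this identity to each $\mu_j$ in turn.

Each $\det\Phi_z$ is a linear functional of $\psi\otimes\psi$, so $\C$ is a seminorm of $\psi\otimes\psi$. The triangle inequality gives
\eq{
\C(\psi)\le\sum_{S\subseteq\{1,\dots,m\}}\int\C\big(\psi(\mu)\big)\prod_{j\in S}d|\nu|(\mu_j)\,,\qquad\mu_j=0\ \text{ for }j\notin S\,.
}
For a given $S$, merge $X_{j-1}$, $X_j$ and $X_{j+1}$ for every $j\in S$. The evolution then factorises over the merged groups and the remaining cells, and each factor depends only on the couplings of its own cuts. At least $m-3|S|$ of the cells $X_1,\dots,X_m$ are unmerged and carry the unitary~\eqref{eq:V}. Lemma~\ref{lem:chain} therefore gives
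\eq{
\E\,\C\le\sum_S\epsilon^{|S|}(1-\eta)^{(m-3|S|)/2}
=(1-\eta)^{m/2}\big[1+\epsilon(1-\eta)^{-3/2}\big]^m\le e^{-m(\eta/2-3\epsilon)}\,,
}
where the last step uses $\eta\le1/2$. Condition~\eqref{eq:cond} says that $\epsilon\le\eta/12$, and Eq.~\eqref{eq:resum} follows.

\section{Additional results for brickwork circuits}\label{sm:circ}

\emph{The circuit of Ref.~\cite{msr}.}
Its gates are $(u\otimes u')\,G\,(v\otimes v')$, with four independent Haar-random qubit unitaries and
\eq{
G=\exp\big\{-0.28\,i\,\big[0.3X_1X_2+0.4Z_1Z_2+0.2(X_1+X_2)+0.5(Z_1+Z_2)\big]\big\}\,.
}
Define the real $3\times3$ matrix $M_{ab}=\frac14\Tr[\sigma_1^aG\sigma_1^bG^\dagger]$. Averaging over $u'$ and $v'$ depolarises the right qubit completely. It leaves on the left qubit a unital channel with Bloch matrix $M'=O_uMO_v$, where $O_u$ and $O_v$ are Haar-random in ${\rm SO}(3)$.

Orthogonality of the matrix elements of ${\rm SO}(3)$ gives $\E M'=0$ and $\E[M'_{ab}M'_{cd}]=\delta_{ac}\delta_{bd}\norm M_F^2/9$, where $\norm\cdot_F$ is the Frobenius norm. The weight
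\eq{
w=1+9\Tr M'/\norm M_F^2
}
thus has $\E w=1$ and $\E[wM']=\mathbb I$. It satisfies Eq.~\eqref{eq:cost} with $\E w^2=1+27/\norm M_F^2$.

To bound $\norm M_F$, factor out the one-site part of $G$, which does not change this norm. The remaining unitary $G_I$ is generated, for a time $0.28$, by a coupling of normalised Hilbert-Schmidt norm $\sqrt{0.3^2+0.4^2}=0.5$. In that norm, $G_I\sigma_1^aG_I^\dagger$ differs from $\sigma_1^a$ by at most $2\times0.5\times0.28=0.28$. The three diagonal Bloch elements of $G_I$ are therefore at least $1-0.28^2/2>0.96$. Hence $\norm M_F^2>2.76$ and $\E w^2<11$.

\emph{Gates from a compact group.}
Let $u$ be Haar-random in a compact subgroup of ${\rm U}(q^2)$. In a Hermitian operator basis, $u(\cdot)u^\dagger$ is a real $q^4\times q^4$ matrix. Its entries span a left-invariant space $\mathcal F$ of real functions on the group, with $\dim\mathcal F\le q^8$.

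If $\{e_i\}$ is an orthonormal basis of $\mathcal F$, invariance makes $\sum_ie_i(u)^2$ constant, and its value is $\dim\mathcal F$. The weight $w(u)=\sum_ie_i(\mathbb I)e_i(u)$ obeys $\E[wf]=f(\mathbb I)$ for all $f\in\mathcal F$. So Eq.~\eqref{eq:cost} holds with $\mathcal N={\rm id}$ and $\E w^2=\dim\mathcal F\le q^8$.

\emph{Entanglement between large regions.}
Suppose that only an interval of $L\ge4t$ sites is measured inside a longer circuit. Let $\mathcal A$ be everything to its left, and place the cells inside the interval. The decomposition~\eqref{eq:two} still holds, with $\mathcal A$ in place of $R_1$ and everything to the right in place of $R_2$. The proof of Lemma~\ref{lem:chain} does not use the size of $R_2$.

The state $\phi_0$ has Schmidt weights $\lambda_i$ across $\mathcal A|a_1$, and at most $q^{2t}$ of them are non-zero. For an operator $\rho$ on $\mathcal A$, let $\rho^{(ij)}$ denote its $2\times2$ principal submatrices in the Schmidt basis. The proof of Lemma~\ref{lem:chain}, applied after projecting $\mathcal A$ onto two Schmidt vectors, gives
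\eq{
\E\sum_z2\sqrt{\det\varrho_z^{(ij)}}\le2\sqrt{\lambda_i\lambda_j}\,(1-\gamma^{-t})^{m/2}\,,\qquad m=\lfloor L/4t\rfloor\,,
}
where $\varrho_z$ is the unnormalised conditional state of $\mathcal A$. For a normalised $\rho$, the von Neumann entropy satisfies
\eq{
S(\rho)\le2\ln\Tr\sqrt\rho\le(\Tr\sqrt\rho)^2-1=2\Tr\sqrt{\wedge^2\rho}\le2\sum_{i<j}\sqrt{\det\rho^{(ij)}}\,.
}
The last step uses $\Tr\sqrt Y\le\sum_n\sqrt{Y_{nn}}$ for positive $Y$. Since $2\sum_{i<j}\sqrt{\lambda_i\lambda_j}\le q^{2t}$, the Born-averaged entropy $\bar S_{\mathcal A}$ obeys
\eq{
\E\,\bar S_{\mathcal A}\le q^{2t}\exp\Big(-\tfrac12\gamma^{-t}\lfloor L/4t\rfloor\Big)\,.
}
At every fixed depth this decays exponentially in $L$, uniformly in the sizes of the unmeasured regions.

\end{document}
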